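# Exponential Degeneracy and Exact Flux Spectrum of Solitons in a Gauged O(3) Sigma Model with Chern-Simons term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological solitons of the self-dual Chern-Simons O(3) sigma model on the plane are not determined by their centres and their flux. For every large degree $N$ and every allowed flux, there is an open set of positions of the centres for which the number of gauge-inequivalent solitons is at least exponential in $N$. Uniqueness already fails at $N=5$. We also determine the allowed fluxes exactly, for topological and nontopological solitons, with no symmetry assumption. The same construction shows that planar topological vortices of the Chern-Simons Higgs model are not determined by their zeros.

---

Self-dual solitons of the planar $O(3)$ sigma model are rational maps [1], so they are fixed by their zeros, their poles and one constant. A similar description holds when a $U(1)$ subgroup is gauged with a Maxwell term [2], where the centres and the magnetic flux determine the soliton [3]. Ghosh and Ghosh [4] replaced the Maxwell term by a Chern-Simons (CS) term and studied rotationally symmetric fields by asymptotic and numerical methods. They found topological solitons of degree $N$ and flux $2\pi N\beta_1$ for $0<\beta_1<1-\frac1{2N}$, all with the same energy. They also found nontopological solitons of flux $2\pi N\beta_2$, with $\beta_2\ge 2(1+\frac1N)$. One would like to know whether flux and position account for all of this degeneracy, and which of these bounds survive without rotational symmetry.

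The existence of the symmetric solitons was proved by Arthur, Tchrakian and Yang [5]. Kimm, Lee and Lee [6] embedded the model in a family which also has a broken phase. For models in this family, radial solutions were analysed in [7], and planar multivortex solutions were constructed in [8]. Uniqueness theorems in the broken phase hold for extreme values of the coupling [9].

The situation is similar in the CS Higgs model [10]. Topological vortices exist for arbitrary zeros [11]. They are unique if the zeros coincide [12], or if the coupling is sufficiently small or large for the given zeros [13]. Whether they are always unique on the plane has remained unsettled [14]. The familiar second solution on a compact surface [15] does not decide this question.

In this letter we answer these questions. Let $N$ and $M$ be the numbers of points, with multiplicity, at which the field is at the south and the north pole respectively. We call these points the centres, and write the magnitude of the flux as $2\pi\mu$. Thus Ref. [4] has $M=0$ and $\mu=N\beta_{1,2}$. We prove the following.

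**(A)** *For arbitrarily prescribed centres, a topological soliton exists if and only if $0<\mu\le N-M-\frac12$.*

**(B)** *Let $M=0$. There is an absolute constant $n_0$ such that, for every $N\ge n_0$ and every $\mu\in(0,N-\frac12]$, all configurations in some nonempty open set of $N$ distinct centres carry at least $2^{\lfloor N/n_0\rfloor}$ gauge-inequivalent topological solitons with that $\mu$. There is also an absolute constant $\nu_0>0$ such that, for $N\ge5$ and $0<\mu<\nu_0\lfloor N/5\rfloor$, the same holds with $2^{\lfloor N/5\rfloor}$ solitons.*

**(C)** *A nontopological soliton with given $N$, $M$ and $\mu$ exists, for some position of the centres, if and only if*

$$
\mu>\begin{cases}2N+2, & M=0 \text{ and } N\le1,\\ \max(0,\,N-M+1), & \text{otherwise.}\end{cases}
$$

**(D)** *In the CS Higgs model there are, for every $N$, configurations of $N$ distinct zeros carrying at least $2^{\lfloor N/3600^2\rfloor}$ gauge-inequivalent planar topological vortices.*

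The main result is (B). The solitons counted there share their centres, energy, flux and charge. By (C), for $M=0$ and $N\geq2$ the true nontopological threshold is $\beta_2>1+\frac1N$, half the symmetric one. To our knowledge (B), (D) and the exact threshold in (C) are new. Statement (A) includes the endpoint $\beta_1=1-\frac1{2N}$ omitted in [4]. It may overlap with [7,8], and we prove it mainly because (B) uses the proof.

We start from the Lagrangian of Ref. [4],

$$
\mathcal L=\frac12D_\lambda\vec\phi\cdot D^\lambda\vec\phi+\frac\kappa4\epsilon^{\lambda\nu\rho}A_\lambda F_{\nu\rho}-\frac1{2\kappa^2}(1+\phi_3)(1-\phi_3)^3, \tag{1}
$$

where $|\vec\phi|=1$ and $D_\lambda\vec\phi=\partial_\lambda\vec\phi+A_\lambda\hat n_3\times\vec\phi$. We choose the unit of length so that $\kappa=4$, identify $x$ with $z=x_1+ix_2$, and put $r=|x|$. Let $u=(\phi_1+i\phi_2)/(1+\phi_3)$ and $w=-\ln|u|^2$. Up to a reflection, the Bogomol'nyi equations of [4] are

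$$
[(\partial_1+iA_1)+i(\partial_2+iA_2)]u=0,\qquad F_{12}=\tfrac12g(w),\qquad g(w)=\frac{e^w}{(1+e^w)^3}. \tag{2}
$$

Let $P$ and $Q$ be coprime polynomials of degrees $N$ and $M$ whose roots are the two kinds of centres. Up to a gauge transformation, the solutions of (2) are $u=(Q/P)e^{-v/2}$ and $A_i=\frac12\epsilon_{ij}\partial_jv$, where $v$ is smooth and

$$
-\Delta v=g(w),\qquad w=h+v,\qquad h=\ln|P/Q|^2. \tag{3}
$$

Since $\phi_3=\tanh(w/2)$, different $w$ give gauge-inequivalent fields. A soliton is a solution for which $4\pi\mu=\int g(w)\,d^2x$ is finite and, at infinity, either $w\to+\infty$ (topological) or $w\to-\infty$ (nontopological). The Gauss law makes its charge proportional to $\mu$. We shall often use

$$
0<g\le\min(1,e^w,e^{-2w}),\qquad |g'|\le2g,\qquad |g''|\le4g .
$$

Put $\gamma=N-M-\mu$, and let $y(t)$ be the mean of $w$ on the circle $r=e^t$. For large $t$,

$$
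y'(t)=2(N-M)-\frac1{2\pi}\int_{r<e^t}g(w)\,d^2x , \tag{4}
$$

which decreases to $2\gamma$. The energy density is

$$
\frac{e^w|\nabla w|^2}{(1+e^w)^2}+\frac{g(w)}{1+e^w}=\Delta\ln\left(|P|^2+|Q|^2e^{-v}\right).
$$

Taking circular means of the logarithm gives $E=4\pi N$ for topological solitons and $E=4\pi(M+\mu)$ for nontopological ones.

Our main tool is the method of sub- and supersolutions, which was applied to CS vortices by Caffarelli and Yang [16]. For any $w=h+v$, call $v$ the *regular part* and $-\Delta v$ the *density*. With $v$ continuous and locally in $H^1$, we call $w$ a subsolution if its density is weakly at most $g(w)$, and a supersolution if it is at least $g(w)$. We use two standard facts, valid for locally Lipschitz nonlinearities [17]. First, a maximum of subsolutions is a subsolution, and a minimum of supersolutions is a supersolution. Second, there is a solution between any subsolution and any supersolution lying above it. On the plane, one solves on growing discs and passes to the limit by interior estimates.

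Call a subsolution *strict* if, for some $\theta<1$, its density is at most $\theta g(w)$ and vanishes off a compact set containing no centre. Call a supersolution *strict* if its density is continuous, positive and at least $g(w)/\theta$. These properties persist when the roots of $P$ move slightly with $v$ held fixed. Indeed, $g(w)$ then changes little on compact sets, and $\ln g(w)$ changes little outside a neighbourhood of the roots.

Two regularized logarithms will be needed,

$$
\ell=\ln(1+r^2),\qquad \ell_R=\frac2{3R^2}\int_R^{2R}\ln\max(r^2,s^2)\,s\,ds .
$$

We have $\Delta\ell=4e^{-2\ell}$. The Laplacian of $\ell_R$ is $4/(3R^2)$ on the ring $R<r<2R$ and zero elsewhere. Also

$$
2\ln\max(r,R)\le\ell_R\le2\ln\max(r,2R),
$$

so $\ell_R\ge\ell-\ln2$ for $R\ge1$. Finally, suppose $|G|\le C(1+r)^{-2-\delta}$ with $\delta>0$, and let $U_G=-\frac1{2\pi}\ln|\cdot|*G$. The usual potential estimate gives

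$$
\Big|U_G+\frac{\ell}{4\pi}\int G\Big|+(1+r)|\nabla U_G|\le C_\delta\, C . \tag{5}
$$

We begin with the topological solitons and prove (A). For large $r$ we have $g(w)\ge e^{-2w}/8$, so Jensen's inequality gives $y''\le-\frac18e^{2(t-y)}$. If $\gamma<\frac12$, then $t-y$ eventually increases. This forces $y'\to-\infty$, contrary to (4). Hence $\gamma\ge\frac12$ is necessary, and so is $\mu>0$.

Conversely, let $\mu>0$ and $\gamma\ge\frac12$, and set

$$
\begin{aligned}
\underline w_0&=h-\mu\ell_R-2\gamma\ln R,\\
\overline w_0&=h-\frac\mu N\sum_{P(\xi)=0}\ln(\delta^2+|x-\xi|^2)+\ln(B+\ell)+T ,
\end{aligned} \tag{6}
$$

with roots counted according to multiplicity. On the ring $R<r<2R$, the function $\underline w_0$ stays bounded as $R\to\infty$, while its density is $4\mu/(3R^2)$. It is therefore a subsolution for large $R$.

Fix $\delta$ with $\mu/(N\delta^2)\ge2$. The sum in (6) then contributes a density which is at least $2$ on the discs $|x-\xi|\le\delta$, and at least $ce^{-2\ell}$ everywhere, for some $c>0$. The next term contributes

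$$
-\Delta\ln(B+\ell)=4e^{-2\ell}\left[\frac{r^2}{(B+\ell)^2}-\frac1{B+\ell}\right].
$$

Fix $B\ge8/c$. The total density is then at least $1$ on the discs, and at least $c'e^{-\ell}(B+\ell)^{-2}$ everywhere. Off the discs,

$$
g(\overline w_0)\le e^{-2\overline w_0}\le Ce^{-2T}e^{-2\gamma\ell}(B+\ell)^{-2}.
$$

Since $2\gamma\ge1$, $\overline w_0$ is a supersolution for all large $T$.

The regular parts satisfy $\underline v_0\le-\mu\ell-2\gamma\ln R+C$ and $\overline v_0\ge-\mu\ell+T-C$, so the pair is ordered for large $R$ and $T$. A solution between them has $w=2\gamma\ln r+O(\ln\ln r)$. By (4) it has the required flux. This proves (A).

The proof gives more. Suppose $\underline w\le\overline w$ is any pair of sub- and supersolutions such that

$$
\underline v+\mu\ell\ \text{ is bounded above},\qquad \overline v+\mu\ell\ \text{ is bounded below}. \tag{7}
$$

Then $\max(\underline w,\underline w_0)\le\min(\overline w,\overline w_0)$ for large $R$ and $T$. Hence a topological soliton with this value of $\mu$ lies between $\underline w$ and $\overline w$.

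We turn to the degeneracy (B), with $Q=1$. The idea is that a cluster of centres can have two states. In one, the flux lies among the centres. In the other, the whole cluster sits in a droplet where $\phi_3$ is nearer to $-1$, and the flux is pushed outwards. The droplet resembles the wall vortices of Ref. [18].

Let $p$ be a monic polynomial of degree $n$ with simple nonzero roots. Let $0<a<b\le n$ and $a<n-1$. We call $p$ *bistable for $(a,b)$* if Eq. (3) with $P=p$ has a strict subsolution $W_\uparrow$ and a strict supersolution $W_\downarrow$ whose regular parts obey

$$
V_\uparrow=-b\ell+O(1),\qquad V_\downarrow=-a\ell+O(1),\qquad V_\uparrow(0)>V_\downarrow(0). \tag{8}
$$

The subsolution thus lies above the supersolution at the origin. Distant clusters can choose their states independently, in the following sense.

*Gluing statement. Let $p$ be bistable for $(a,b)$, and let $K\ge1$ and $N\ge Kn$. Suppose that $Ka<\mu\le N-\frac12$, and that either $\mu<Kb$ or $b=n$. Then all configurations in some nonempty open set of $N$ distinct centres carry at least $2^K$ topological solitons with this $\mu$.*

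To prove it, take $P_j=p$ for $j\le K$, and $P_j(z)=z$ for the next $N-Kn$ indices. Put

$$
n_j=\deg P_j,\qquad z_j=jL,\qquad P=\prod_jP_j(z-z_j),\qquad \lambda_j=\ell(x-z_j).
$$

Let $D_j$ be the disc $|x-z_j|\le L/2$. Choose $n-b<\sigma^-<\sigma^+<n-a$ with $\sigma^+>1$, and $0<\epsilon<1$. Define

$$
\gamma_j^-=\min(n_j,\sigma^-),\qquad
\gamma_j^+=\begin{cases}\sigma^+,&j\le K,\\1-\epsilon,&j>K,\end{cases}\qquad
\Gamma^\pm=\sum_j\gamma_j^\pm .
$$

As $\sigma^+\to n-a$ and $\epsilon\to0$, $\Gamma^+$ tends to $N-Ka$. As $\sigma^-\to n-b$, the limit of $\Gamma^-$ is at most $N-Kb$, and is zero if $b=n$. We can therefore fix these numbers so that

$$
\Gamma^-<N-\mu<\Gamma^+ . \tag{9}
$$

In the rest of this proof $R$ is large, $L\ge8R$, and $O(1)$ is uniform in $x$, $R$, $L$ and $T$. Consider

$$
\Lambda^\pm=2(\sigma^\pm-\Gamma^\pm)\ln L+\sum_j\gamma_j^\pm\lambda_j .
$$

In $D_j$ we have $0\le\lambda_j\le2\ln L$, and $\lambda_k=2\ln L+O(1)$ for $k\ne j$. Outside all the discs, $\lambda_k=\lambda_1+O(1)$ and $\lambda_1\ge2\ln L-O(1)$. Hence

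$$
\Lambda^\pm=O(1)+\begin{cases}\gamma_j^\pm\lambda_j+2(\sigma^\pm-\gamma_j^\pm)\ln L&\text{in }D_j,\\ 2\sigma^\pm\ln L+\Gamma^\pm(\lambda_1-2\ln L)&\text{outside the discs.}\end{cases} \tag{10}
$$

It follows that

$$
\Lambda^-\le\Lambda^++O(1),\qquad \Lambda^+\ge\min_j\lambda_j-O(1). \tag{11}
$$

In $D_j$ the expressions are affine in $\lambda_j$, so it suffices to check (11) at $\lambda_j=0$ and $\lambda_j=2\ln L$. There it follows from $0\le\sigma^--\gamma_j^-\le\sigma^+-\gamma_j^+$ and $\sigma^+>\max(1,\sigma^-)$. Outside the discs one also uses $\Gamma^+>\max(1,\Gamma^-)$.

Now define

$$
\begin{aligned}
\overline w&=h-\sum_j\Big(1-\frac{\gamma_j^+}{n_j}\Big)\sum_{P_j(\xi)=0}\ln(\delta^2+|x-z_j-\xi|^2)+2(\sigma^+-\Gamma^+)\ln L+T,\\
\underline w&=h-\sum_j(n_j-\gamma_j^-)\,\ell_R(x-z_j)+2(\sigma^--\Gamma^-)\ln L-2\sigma^-\ln R .
\end{aligned}
$$

Here $\delta$ is fixed so that the density of $\overline w$ is at least $2$ within distance $\delta$ of each centre. The function $S=h-\sum n_j\lambda_j$ is $O(1)$ off these small discs, and

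$$
\overline w=S+\Lambda^++T+O(1),\qquad \underline w\le S+\Lambda^--2\sigma^-\ln R+O(1). \tag{12}
$$

The second relation is an equality wherever all $|x-z_j|\ge R$.

The density of $\overline w$ is at least $c\sum e^{-2\lambda_j}$. Off the small discs, (11) gives $g(\overline w)\le Ce^{-2T}\sum e^{-2\lambda_j}$. So $\overline w$ is a strict supersolution for large $T$.

The density of $\underline w$ is at most $4n/(3R^2)$. It is supported on the rings $R\le|x-z_j|\le2R$ for which $\gamma_j^-=\sigma^-$. On these rings $\underline w=O(1)$, by (10) and (12). So $\underline w$ is a strict subsolution for large $R$.

For $j\le K$, the translates $W^j_{\uparrow}=W_{\uparrow}(x-z_j)$ and $W^j_\downarrow=W_\downarrow(x-z_j)$ are a sub- and a supersolution of the full equation in $D_j$, because the other factors of $P$ contribute harmonic functions to $h$ there. In $D_j$,

$$
W^j_\uparrow=S+(n-b)\lambda_j+O(1),\qquad W^j_\downarrow=S+(n-a)\lambda_j+O(1),\qquad \Lambda^\pm=\sigma^\pm\lambda_j+O(1).
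$$

Comparing with (11) and (12), we can fix $T$ and $R$, independently of $L$, so that

$$
\underline w\le\overline w\ \text{ everywhere},\qquad W_\uparrow^j\le\overline w\ \text{ and }\ \underline w\le W_\downarrow^j\ \text{ in }D_j. \tag{13}
$$

Since $n-b<\sigma^-$ and $\sigma^+<n-a$, we can then take $L$ so large that

$$
W_\uparrow^j<\underline w\quad\text{and}\quad W_\downarrow^j>\overline w\qquad\text{for } L/4\le|x-z_j|\le L/2. \tag{14}
$$

Let $I$ be any subset of $\{1,\dots,K\}$. For $j\in I$, replace $\overline w$ in $D_j$ by $\min(\overline w,W_\downarrow^j)$. For the other $j\le K$, replace $\underline w$ in $D_j$ by $\max(\underline w,W_\uparrow^j)$. By (14) nothing changes near the boundaries of the discs, so we still have a global sub- and supersolution. They are ordered by (13), and they satisfy (7) by (9).

We obtain a soliton $w_I$ with the prescribed $\mu$. It satisfies $w_I(z_j)\le W_\downarrow(0)$ for $j\in I$, and $w_I(z_j)\ge W_\uparrow(0)$ for the other $j\le K$. By (8), these $2^K$ solitons are distinct. All the pieces used are strict, so the same regular parts serve for all nearby configurations. This proves the gluing statement.

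It remains to find bistable clusters, and we first construct the droplet. Suppose that $n\ge3$, that the roots of $p$ lie in $r\le\rho$, and that

$$
\big|\ln|p|^2-2n\ln r\big|\le1\ \text{ for } r\ge2\rho,\qquad \alpha:=\frac{480\rho^2}{n^2}\le\frac14 . \tag{15}
$$

With $t=r^2/(16\rho^2)$, put

$$
W_\downarrow=\ln|p|^2-2n\ln(4\rho)-\alpha\ln\left[(1+t)(1+t^n)\right]. \tag{16}
$$

Its density is

$$
120\left[\frac1{n^2(1+t)^2}+\frac{t^{n-1}}{(1+t^n)^2}\right].
$$

For $t\le1$ this is at least $30(n^{-2}+t^{n-1})$. There (15) and the maximum modulus principle give

$$
g(W_\downarrow)\le e^{W_\downarrow}\le e\max(t,\tfrac14)^n\le e\,(n^{-2}+t^{n-1}).
$$

For $t\ge1$ the density is at least $30t^{-n-1}$, while

$$
g(W_\downarrow)\le e^{-2W_\downarrow}\le2e^2t^{-2n+(n+1)/2}\le15\,t^{-n-1}.
$$

Thus (16) is a strict supersolution, with

$$
a=(n+1)\alpha<n-1,\qquad W_\downarrow(0)\le1-n\ln4 . \tag{17}
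$$

For large flux we use concentric polygons. Take $q=3600$, $n=q^2$ and

$$
p(z)=\prod_{k=1}^q\left(z^q-[40(q+k)]^q\right). \tag{18}
$$

The roots are at least $40$ apart. Conditions (15) hold with $\rho=80q$, because $4q\,2^{-q}<1$ and $\alpha=3072000/n<\frac14$. Hence $a<\nu_1:=4\times10^6$. Put

$$
W_\uparrow=\ln|p|^2-\sum_{p(\xi)=0}\ell_{10}(x-\xi)-\ln2 .
$$

This equals $-\ln2$ outside the disjoint discs $|x-\xi|<20$, and in particular at the origin. Its density is $1/75$ on the rings $10<|x-\xi|<20$ and zero elsewhere. On those rings $\frac18\le e^{W_\uparrow}\le\frac12$, so

$$
g(W_\uparrow)\ge\tfrac18e^{W_\uparrow}(1-e^{W_\uparrow})\ge\tfrac7{512}>\tfrac1{75}. \tag{19}
$$

Therefore (18) is bistable with $a<\nu_1$ and $b=n$.

For a flux $\nu\in(0,\nu_1]$ per cluster we use a single polygon. Take $p=z^n-\rho^n$ with $b=2\nu$ and $\rho^2=C_1b$, and put

$$
W_\uparrow=\ln|p|^2-2n\ln\rho-b\left[\ell_{\rho/4}-2\ln(\rho/4)\right].
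$$

For $r\le\rho/2$ its values lie in the fixed interval $[-1-2\nu_1\ln4,\,1]$. Its density is supported in that disc and is at most $64/(3C_1)$. It is thus a strict subsolution for a large absolute constant $C_1$.

Now fix $n=n_0\ge3600^2$ so large that, for all $\nu\le\nu_1$,

$$
\alpha=\frac{960C_1\nu}{n^2}\le\frac14,\qquad a\le\frac{1920C_1\nu}{n}<\nu,\qquad 1-n\ln4<-1-2\nu_1\ln4 .
$$

By (17) the polygon is bistable, with $a<\nu<b$.

Given $N$ and $\mu$, put $K=\lfloor N/n_0\rfloor$ and $\nu=\mu/K$. Apply the gluing statement to the polygon if $\nu\le\nu_1$, and to (18) otherwise. This proves the first part of (B).

For small flux a regular pentagon is enough. Let $H=\ln|z^5-1|^2$ and $J(c)=\int g(H+c)\,d^2z$. We claim that $J$ is increasing near $e^c=1/10$. We have

$$
g(w)=\int_0^\infty\Big(t-\frac{t^2}2\Big)e^{-t(1+e^w)}dt .
$$

The substitution $\zeta=z^5$, followed by Kummer's transformation, gives

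$$
\int e^{-\tau|z^5-1|^2}d^2z=\frac15\int|\zeta|^{-8/5}e^{-\tau|\zeta-1|^2}d^2\zeta=\pi\,\Gamma(\tfrac65)\,\tau^{-1/5}\sum_{k\ge0}\frac{(4/5)_k}{k!^2}(-\tau)^k ,
$$

where $(\cdot)_k$ is the rising factorial. Put $\tau=te^c$. For $c<0$ we may integrate over $t$ and differentiate in $c$ term by term. The result is

$$
J'(c)=-\frac\pi2\,\Gamma(\tfrac65)\Gamma(\tfrac45)\,e^{-c/5}\sum_{k\ge0}(-1)^kd_ke^{kc},\qquad d_k=\Big(k-\frac15\Big)^2\Big(k+\frac45\Big)\frac{(4/5)_k^2}{k!^2}. \tag{20}
$$

Here $d_0=0.032$, $d_1=0.73728$, $d_2<4.71$, $d_3>13.4$ and $d_4<29$. Also $d_{k+1}/d_k<8$ for $k\ge1$. At $e^c=1/10$ the terms therefore decrease in size from $k=1$ onwards, and the alternating sum is less than

$$
0.032-0.0737+0.0471-0.0134+0.0029<0 .
$$

This proves the claim.

Choose $c_\downarrow<c_\uparrow$ with $J(c_\downarrow)<J(c_\uparrow)$, and set

$$
G_\uparrow=(1-\eta)\,\chi\,g(H+c_\uparrow),\qquad G_\downarrow=g(H+c_\downarrow)+\eta e^{-2\ell}.
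$$

Here $0\le\chi\le1$ is a smooth cutoff whose compact support avoids the five roots. We choose $\chi$ and $\eta>0$ so that $\int G_\downarrow<\int G_\uparrow$. For $p=z^5-\varepsilon^5$ and either arrow, define

$$
W(x)=\left(H+c+\varepsilon^2U_G\right)(x/\varepsilon).
$$

Its density is $G(x/\varepsilon)$.

In the variable $x/\varepsilon$ we have $g(H+c)\le Ce^{-10\ell}$. By (5), the logarithm of $g(W)/g(H+c)$ is at most $C\varepsilon^2(1+\ell)$ in absolute value. Hence $g(W)-g(H+c)=o(1)\,e^{-2\ell}$ uniformly as $\varepsilon\to0$. So for small $\varepsilon$, $W_\uparrow$ is a strict subsolution and $W_\downarrow$ is a strict supersolution. Moreover $W_\uparrow(0)-W_\downarrow(0)\to c_\uparrow-c_\downarrow>0$.

The pentagon is therefore bistable for

$$
(a,b)=\frac{\varepsilon^2}{4\pi}\Big(\int G_\downarrow,\ \int G_\uparrow\Big).
$$

As $\varepsilon$ varies, these intervals cover some $(0,\nu_0)$ with $\nu_0<1$. The gluing statement with $K=\lfloor N/5\rfloor$ completes the proof of (B).

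We come to the nontopological solitons and prove (C). For such a soliton $e^w$ is integrable near infinity. By (4), $y(t)\ge2\gamma t-C$, so Jensen's inequality forces $\gamma<-1$. Thus $\mu>\max(0,N-M+1)$ is always necessary.

More holds when $h=2m\ln r$ for an integer $m$. Since $g(w)$ is bounded and integrable, the potential

$$
U(x)=\frac1{2\pi}\int\ln\frac{|x-x'|}{1+|x'|}\,g(w(x'))\,d^2x'
$$

satisfies $U/\ln r\to2\mu$, as in [19]. The harmonic function $v+U$ is bounded above by $C\ln(2+r)$, so it is constant. As $\gamma<-1$, we get $e^w=O(r^{-2-\delta})$ for some $\delta>0$.

Symmetrizing the double integral now gives $\int g\;x\cdot\nabla v=-4\pi\mu^2$. Therefore $\int g\;x\cdot\nabla w=8\pi m\mu-4\pi\mu^2$. Integration by parts shows that this also equals $-\int[1-(1+e^w)^{-2}]$. Combining with $\int g=4\pi\mu$, we obtain the Pohozaev identity

$$
2\pi\mu(\mu-2m-2)=\int\frac{e^{2w}(3+e^w)}{2(1+e^w)^3}\,d^2x . \tag{21}
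$$

Hence $\mu>2m+2$. After a translation this covers $M=0$, $N\le1$, and completes the necessity part of (C).

For sufficiency we need the radial solitons. We include the shooting argument, which is of the kind used in [5,7,20]. Let $m\le1$, and let $w_s=2m\ln r+v_s(r)$ be the radial solution with $v_s(0)=s$. The quantity $rw_s'$ decreases strictly from $2m$. Let $\Sigma$ be the set of $s$ for which it becomes negative. For $m\le0$ this is all of $\mathbb R$.

If $s\in\Sigma$, then $rw_s'$ eventually falls below $-2$, since otherwise $g(w_s)\ge cr^{-2}$ at large $r$ and $rw'_s\to-\infty$. The same then holds for nearby $s$. So $g(w_s)\le C(1+r)^{-2-\delta}$ locally uniformly in $s$. Thus $\Sigma$ is open, its members are nontopological solitons, and their flux $\mu(s)$ is continuous.

Let $s\to-\infty$. If $m<0$, then $w_s\le2m\ln r+s$, so the right side of (21) tends to zero and $\mu(s)\to0$. If $m\ge0$, write $w_s(r)=\omega(\tau r)+2\ln\tau$ with $\tau^{2m+2}=e^s$. Away from the origin,

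$$
\Delta\omega+e^\omega(1+\tau^2e^\omega)^{-3}=0 .
$$

At $\tau=0$ this is the Liouville equation. Its solution $e^\omega=r^{2m}[1+r^{2m+2}/(8(m+1)^2)]^{-2}$ has $\mu=2m+2$. The continuity argument above applies at $\tau=0$. Hence $s\in\Sigma$ for very negative $s$, and $\mu(s)\to2m+2$.

Let $(-\infty,s_*)$ be the corresponding component of $\Sigma$. The area of $\{w_s\ge0\}$ tends to infinity as $s\to s_*$. For $s_*=\infty$ this follows from $v_s\ge s-r^2/4$. For finite $s_*$, the function $w_{s_*}$ is nondecreasing. It tends to $+\infty$, since a finite limit would force $rw'_{s_*}\to-\infty$, and the claim follows by continuous dependence.

By (21), $\mu(s)\to\infty$ as $s\to s_*$. The radial solitons therefore realize every $\mu>\max(0,2m+2)$. This proves (C) for $N=0$ and for $(N,M)=(1,0)$.

In the remaining cases we surround a radial soliton by a distant polygon of centres. Perturbation of radial solutions was used for the CS Higgs model in [21]. Take

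$$
P=1-\epsilon z^N,\qquad Q=z^M,\qquad m=-M,\qquad h_\epsilon=\ln|P/Q|^2 .
$$

Given $\mu>\mu_1>\max(0,N-M+1)$, note that $\mu_1>2m+2$. We can therefore choose an interval $[s_1,s_2]$ on which $\mu(s)\ge\mu_1$, with $\mu(s_1)<\mu<\mu(s_2)$.

Let $X$ and $Y$ be the spaces of continuous functions invariant under rotation by $2\pi/N$, with norms $\sup|v|/(1+\ell)$ and $\sup(1+r)^{2+\delta}|G|$ respectively. By (5) and the Arzelà-Ascoli theorem, $\mathcal KG=U_G-U_G(0)$ is a compact operator from $Y$ to $X$. We solve

$$
v=s+\mathcal K\,g(h_\epsilon+v). \tag{22}
$$

For small $\delta$ and $\epsilon=0$, the functions $v_s$ form a continuous arc of solutions in $X$, with $v_s\le-\mu_1\ell+C$. Since $\mu_1>N-M+1$, we may decrease $\delta$ so that

$$
g(h_\epsilon+v)\le C(1+r)^{-2-2\delta}
$$

for $|\epsilon|\le1$ and all $v$ near this arc. The same bound holds for $g'$ and $g''$. So the right side of (22) and its derivative in $v$ are continuous in $(v,s,\epsilon)$.

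At $\epsilon=0$ the linearization of (22) is the identity minus a compact operator. An element $\varphi$ of its kernel satisfies

$$
\Delta\varphi+g'(w_s)\varphi=0,\qquad \varphi(0)=0,\qquad |\varphi|\le C(1+\ell).
$$

Its circular mean vanishes, by uniqueness for the radial initial value problem. Its other Fourier modes have $k\in N\mathbb Z$, so we may take $k\ge1$, and $k\ge2$ if $M=0$. A nonzero mode can be normalized so that $\varphi_k\sim r^k$ at the origin.

The function $\psi=-w_s'$ is positive and solves the equation of the mode $k=1$. Hence

$$
\left(r\psi^2(\varphi_k/\psi)'\right)'=(k^2-1)\,\psi\varphi_k/r .
$$

Near the origin $\psi\sim cr$ if $M=0$, and $\psi\sim2M/r$ otherwise. In both cases $\varphi_k/\psi$ and its derivative are positive for small $r$. The last equation keeps them positive, and gives $r\psi^2(\varphi_k/\psi)'\ge c>0$ for large $r$. Since $r\psi\to2(M+\mu(s))$, this implies $\varphi_k\ge c'r$, contradicting logarithmic growth. So the kernel is trivial, and the linearization is invertible.

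For small $\epsilon>0$, the implicit function theorem gives solutions of (22) which depend continuously on $s\in[s_1,s_2]$. They are nontopological, and their fluxes converge uniformly to $\mu(s)$ as $\epsilon\to0$. By the intermediate value theorem, one of them has the prescribed $\mu$. This completes (C).

Finally, the same mechanism operates in the CS Higgs model, where the flux is quantized. With $e^w$ the squared modulus of the Higgs field, and in suitable units, its topological vortices [10] are the solutions of

$$
-\Delta v=g_H(w):=\tfrac18e^w(1-e^w),\qquad w=\ln|P|^2+v\to0\ \text{ at infinity}. \tag{23}
$$

Since $g_H\le g$, every supersolution constructed above is also one for (23).

Take $p$ from (18) and $K=\lfloor N/n\rfloor$, and form $P$ as in the gluing argument, with $L\ge8R$. For $I\subset\{1,\dots,K\}$ put

$$
\begin{aligned}
\underline w_I&=\ln|P|^2-\ln2-n\sum_{j\in I}\ell_R(x-z_j)-{\sum_\xi}'\,\ell_{10}(x-\xi),\\
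\overline w_I&=\min\left\{0,\ \overline w_0,\ W_\downarrow^j\ (j\in I)\right\}.
\end{aligned}
$$

The primed sum runs over the roots of $P$ outside the clusters $j\in I$, and $\overline w_0$ is taken from (6) with $\mu=\frac12$. Each $W_\downarrow^j$ is positive outside a fixed disc about $z_j$, and $\overline w_0$ supplies the correct singularity at every root. So $\overline w_I$ is a supersolution.

Let $R\to\infty$. The function $\ln|p|^2-n\ell_R$ is $o(1)$ for $r\ge2R$. It is at most $o(1)$ everywhere, by the maximum modulus principle, and at least $-n\ln4-o(1)$ on its ring. Hence $\underline w_I\le-\ln2+o(1)<0$, so that $g_H(\underline w_I)\geq0$. On the large rings $g_H(\underline w_I)$ is bounded below by a positive constant, while the density tends to zero. On the small rings the strict inequality (19) persists. Thus $\underline w_I$ is a subsolution for large $R$.

Since $a<n$, we have $-n\ell_R\le V_\downarrow$ for large $R$. Therefore, for $j\in I$,

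$$
\underline w_I\le(\ln|p|^2-n\ell_R)(x-z_j)\le W_\downarrow^j .
$$

Also $\underline w_I\le\overline w_0$ for large $T$. Hence there is a solution $w_I$ between $\underline w_I$ and $\overline w_I$.

Any limit of translates of $w_I$ to infinity takes values in $[-\ln2,0]$ and is superharmonic on the plane. It is therefore constant, and being a zero of $g_H$ it vanishes. So $w_I\to0$, exponentially because $g_H'(0)<0$. We have $w_I(z_j)\le1-n\ln4$ for $j\in I$, and $w_I(z_j)\ge-1$ for the other $j\le K$. The $2^K$ vortices are thus distinct, which proves (D).

We have not tried to optimize the constants $n_0$ and $3600^2$. Our arguments give no upper bound on the number of solitons, and they leave open whether topological solitons of (1) are unique for $N=2,3,4$.
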